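\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Classical solutions of kinetic mean field games with local congestion for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract.}
Populations of agents who control their acceleration and avoid crowded places are modeled by a Hamilton--Jacobi--Bellman equation coupled to a kinetic Fokker--Planck equation, with diffusion in the velocity only. For local couplings, classical solutions were known only under smallness conditions. We remove these conditions for the quadratic Hamiltonian. If the cost depends on the spatial density $\rho$, classical solutions exist for every time horizon in two cases: in any dimension for costs growing at most like $\rho^\alpha$ with $\alpha<3$, and in dimensions one and two for increasing costs of any power type. If the cost depends on the phase space density, no growth restriction is needed in any dimension. The solutions are unique for monotone couplings. The proofs rest on pointwise bounds for the value function at the initial time, obtained from Feynman--Kac formulas, estimates on moving tubes and a stopping argument.
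\\

\section{Introduction}
\label{sec:intro}

Pedestrians, vehicles and animals in a flock cannot change their velocity at will. They act on their acceleration, and they do so in anticipation of the congestion they will meet later. Mean field games \cite{hmc,ll} describe the Nash equilibria of such populations when the number of agents is large. Inertia leads to games posed in phase space, see \cite{ammt,bc,cm,cd}. Most of the theory of these kinetic games assumes that each agent reacts to a smoothed version of the distribution of the others. Congestion, however, is felt on the spot, and is naturally modeled by a function of the pointwise density. It is then no longer clear that the density remains bounded, or that the optimal feedback is regular. Our purpose is to prove both facts with no restriction on the size of the data or on the horizon.

We study the following system for the value function $u$ and the density of agents $m$:
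\begin{gather}
-\partial_t u-v\cdot\nabla_x u-\tfrac12\Delta_v u+\tfrac12|\nabla_v u|^2
= f_0(t,x,v)+f(t,x,\rho(t,x)), \label{eq:u}\\
\partial_t m+v\cdot\nabla_x m-\tfrac12\Delta_v m-\nabla_v\cdot(m\nabla_v u)=0, \label{eq:m}\\
m(0,x,v)=m_0(x,v),\qquad u(T,x,v)=g_0(x,v)+g(x,\rho(T,x)), \label{eq:data}
\end{gather}
where
\begin{equation}
\rho(t,x)=\int_{\R^N}m(t,x,v)\,dv, \label{eq:rho}
\end{equation}
for $t\in[0,T]$ and $z=(x,v)\in\R^N\times\R^N$, $N\geq1$. Any other positive diffusion coefficient is reduced to $1/2$ by rescaling $z$ and $u$. We also treat the variant in which the costs are functions of $m(t,x,v)$ instead of $\rho(t,x)$.

In this model an agent moves according to $dX=V\,dt$, $dV=a\,dt+dB$, where $B$ is a Brownian motion. It pays $|a|^2/2$ for its acceleration, $f_0$ and $g_0$ for its own state, and $f$ and $g$ for the congestion at its position. The optimal feedback is $a=-\nabla_v u$. Coupling through $\rho$ means that an agent is hindered by all the agents at the same place. Coupling through $m$ means that it is hindered only by those who also share its velocity.

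For uniformly parabolic games with local coupling, the regularity theory is well developed. Porretta \cite{porretta} established existence and uniqueness of weak solutions. Smooth solutions are known for general Hamiltonians under growth conditions on the coupling, see \cite{cg,gps}. For the quadratic Hamiltonian, Cardaliaguet, Lasry, Lions and Porretta \cite{cllp} obtained smooth solutions on the torus without growth conditions, by means of the Hopf--Cole transform; see also Gu\'eant \cite{gueant}. System (\ref{eq:u})--(\ref{eq:rho}) presents two further obstacles. There is no diffusion in $x$, so that in a short time $t$ an agent can only move a distance of order $t^{3/2}$ from its free flight at bounded cost. Moreover, the cost at a point of phase space is created by agents with all possible velocities, and need not be small where $m$ is small.

Much less is known for kinetic games with local coupling, and the available results concern costs depending on $m$. Griffin-Pickering and M\'esz\'aros \cite{gm} constructed weak solutions of the deterministic problem by duality. With noise in the velocity, Camilli \cite{camilli} used the Hopf--Cole transform to obtain weak solutions for the quadratic Hamiltonian. Mimikos-Stamatopoulos \cite{mimikos} proved existence and uniqueness of weak solutions with bounded density for Lipschitz Hamiltonians, and of renormalized solutions for Hamiltonians with quadratic growth. Ambrose, Griffin-Pickering and M\'esz\'aros \cite{agm} constructed classical solutions for general nonseparable Hamiltonians, under a joint smallness condition on the data. To our knowledge, classical solvability for large data has remained open for the quadratic Hamiltonian, even for the linear costs $f=\rho$ and $f=m$ in dimension one.

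We also start from the Hopf--Cole transform, which turns the system into two Kolmogorov equations with a common potential. The term containing the velocity integral is frozen and kept inside the linear operator, so that the free flow provides an upper solution. This device is used in \cite{carpio} for a kinetic model of angiogenesis. It bounds $m(t)$ by the free evolution of $m_0e^{u(0)}$, and the whole difficulty is then to bound $u(0)$ from above. For spatial congestion we let one agent deviate at random from its free flight. The congestion it meets is paid for by the agents who cross its tube, and none of these pays more than its own value function. Counting them, we bound a weighted supremum of $u(0)$ by a constant plus half of itself. In dimensions one and two, a translation estimate covers the remaining powers. For costs depending on $m$ we use a different mechanism: the density is bounded wherever $u$ is close to $\sup u(0)$ or above it, so an agent can leave that region at little cost.

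We write $Q_T=[0,T]\times\R^{2N}$ and $\jv=(1+|v|^2)^{1/2}$, and we denote by $r\geq0$ the last argument of $f$ and $g$. Our standing hypotheses are:
\begin{itemize}
\item[(H1)] $m_0$ is a smooth probability density, and $|\nabla_z^k m_0|\leq M_k e^{-b|v|}$ for some $b>0$ and all $k\geq0$. Maxwellian tails and vacuum regions are both allowed.
\item[(H2)] $f_0,f,g_0,g$ are nonnegative and smooth. They are bounded, together with each of their derivatives, when $r$ stays in a bounded subset of $[0,\infty)$. Moreover $\partial_r g\geq0$.
\end{itemize}
Costs bounded from below can be made nonnegative by adding an affine function of $t$ to $u$. For the coupling through $\rho$ we need one of two growth conditions:
\begin{itemize}
\item[(H3a)] $N$ is arbitrary and $f(t,x,r)\leq C_0(1+r)^\alpha$ for some $\alpha<3$.
\item[(H3b)] $N\leq2$, $\nabla_x^2m_0\in L^1$, the functions $f$ and $g$ depend only on $r$, $f'\geq0$, and $C_0^{-1}r^{\alpha-1}\leq f'(r)\leq C_0r^{\alpha-1}$ for $r\geq1$, with an arbitrary $\alpha\geq1$.
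\end{itemize}
Thus $f=\rho$ and $f=\rho^2$ are admissible in every dimension, and all positive integer powers are admissible on the line and in the plane. Condition (H3a) does not require $f$ to be monotone. The growth of $g$ is never restricted.

Section 2 collects the properties of the Kolmogorov semigroups that we use. Section 3 adds a potential and derives three inequalities for the value function. Section 4 contains the a priori bounds on $u(0)$. Section 5 sets up a fixed point scheme and proves existence and uniqueness for (\ref{eq:u})--(\ref{eq:rho}). Section 6 does the same for couplings through $m$ of arbitrary growth. Spatial congestion with $\alpha\geq3$ in dimensions $N\geq3$ is left open, and so are nonquadratic Hamiltonians.

\section{Initial value problems for the Kolmogorov operator}
\label{sec:free}

Let $B_t$ be a standard Brownian motion in $\R^N$ and let $\xi_t=\int_0^tB_s\,ds$. An agent who starts at $z=(x,v)$ and applies no control follows the path
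\[
Z^z_t=(X^z_t,V^z_t)=(x+tv+\xi_t,\;v+B_t).
\]
Set $A_tz=(x+tv,v)$. The density of $Z^z_t$ is $\Gamma_t(\,\cdot-A_tz)$, where
\begin{equation}
\Gamma_t(x,v)=\Big(\frac{\sqrt3}{\pi t^2}\Big)^N
\exp\Big(-\frac{|v|^2}{2t}-\frac{6\,|x-tv/2|^2}{t^3}\Big) \label{kernel}
\end{equation}
is Kolmogorov's fundamental solution \cite{kolmogorov}. The operators
\begin{equation}
P_th=(\Gamma_t*h)\circ A_t,\qquad P_t^*h=\Gamma_t*(h\circ A_{-t}) \label{semigroups}
\end{equation}
are adjoint to each other. They are the transition semigroups of $Z_t^z$ and of $(x-tv-\xi_t,v+B_t)$, with generators $v\cdot\nabla_x+\frac12\Delta_v$ and $-v\cdot\nabla_x+\frac12\Delta_v$. In particular, they preserve positivity and constants. We refer to \cite{ks} for the standard facts on Brownian motion used below.\\

{\bf Lemma 2.1.} {\it For all $z$ and all $t,\tau,a>0$:
\begin{itemize}
\item[(K1)] The density of $Z_t^z$ is bounded by $t^{-2N}$.
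\item[(K2)] $X^z_t$ is Gaussian, with mean $x+tv$ and covariance $(t^3/3)I$.
\item[(K3)] $\Prob\big(\sup_{t\leq\tau}|\xi_t|\geq a\tau^{3/2}\big)\leq 2Ne^{-a^2/(2N)}$.
\end{itemize}}

{\bf Proof.} The first two statements follow from (\ref{kernel}). On the event in (K3), some coordinate of $B$ reaches the absolute value $a\sqrt{\tau/N}$ by time $\tau$. For each coordinate, this has probability at most $2e^{-a^2/(2N)}$.\\

We measure regularity in H\"older spaces with velocity weights. Let $\beta\geq0$. For an integer $k\geq0$, let $C^k_\beta$ be the space of $C^k$ functions on $\R^{2N}$ with finite norm
\[
\|h\|_{k,\beta}=\sum_{j\leq k}\sup_z\,\jv^\beta|\nabla^jh(z)|.
\]
The space $C^{k+1/2}_\beta$ is defined by the norm
\[
\|h\|_{k+1/2,\beta}=\|h\|_{k,\beta}
+\sup_{0<|y|\leq1}|y|^{-1/2}\|\nabla^kh(\cdot+y)-\nabla^kh\|_{0,\beta}.
\]
For $s=0,\frac12,1,\dots$, multiplication is bounded from $C^s_0\times C^s_\beta$ to $C^s_\beta$. Integration in $v$ is bounded from $C^s_\beta$ to $C^s_0$ when $\beta>N$. Composition with a function whose derivatives of all orders are bounded maps bounded sets of $C^s_0$ to bounded sets.\\

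{\bf Lemma 2.2.} {\it Let $s\in\{0,\frac12,1,\dots\}$, $\beta\geq0$ and $0<t\leq T$. Then
\begin{gather}
\|P_th\|_{s,\beta}\leq C\|h\|_{s,\beta},\qquad
\|P_th\|_{s+1/2,\beta}\leq Ct^{-3/4}\|h\|_{s,\beta}, \label{smoothing}\\
|P_th(z)-h(z)|\leq Ct^{1/4}\jv^{1/2}\|h\|_{1/2,0}, \label{timecont}
\end{gather}
with $C=C(N,T,s,\beta)$. The same estimates hold for $P_t^*$.}\\

{\bf Proof.} Composition with $A_{\pm t}$ does not change $v$, and is uniformly bounded on $C^s_\beta$. Translation by $y$ has norm at most $C(1+|y|)^\beta$. Hence convolution with centered Gaussian measures of bounded covariance is also uniformly bounded. This gives the first estimate.

The covariance of $\Gamma_t$ consists of $2\times2$ blocks with determinant $t^4/12$ and trace $t+t^3/3$. Its eigenvalues are therefore at least $\varepsilon^2=t^3/(12+4T^2)$. Thus $\Gamma_t$ is the convolution of a centered Gaussian measure with the isotropic Gaussian $n_\varepsilon$ of variance $\varepsilon^2$. It remains to see that convolution with $n_\varepsilon$ maps $C^s_\beta$ to $C^{s+1/2}_\beta$ with norm at most $C\varepsilon^{-1/2}$. For integer $s$, the increments of the derivatives of order $s$ are bounded in $C^0_\beta$ by $C\min(1,|y|/\varepsilon)\|h\|_{s,\beta}$, and $\min(1,|y|/\varepsilon)\leq(|y|/\varepsilon)^{1/2}$. For $s=k+\frac12$ we apply to $\nabla^kh$ the identity
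\[
\nabla n_\varepsilon*h(z)=\int\nabla n_\varepsilon(y)\,[h(z-y)-h(z)]\,dy,
\]
and use $\int|\nabla n_\varepsilon(y)|\,|y|^{1/2}(1+|y|)^\beta dy\leq C\varepsilon^{-1/2}$. Finally, (\ref{timecont}) follows from $\E|Z_t^z-z|\leq Ct^{1/2}\jv$. The arguments for $P_t^*$ are identical.

\section{Kolmogorov problems with a potential}
\label{sec:potential}

In this section $m_0$ is any bounded continuous probability density. By a {\it pair of costs} we mean two bounded, continuous and nonnegative functions, $W$ on $Q_T$ and $U$ on $\R^{2N}$. Suppose that $W$ is the right hand side of (\ref{eq:u}) and that $U=u(T)$. The Hopf--Cole transform
\begin{equation}
u=-\log\phi,\qquad m=\phi\,\psi \label{hopfcole}
\end{equation}
shows that, for classical solutions, (\ref{eq:u})--(\ref{eq:data}) is equivalent to
\begin{align}
-\partial_t\phi-v\cdot\nabla_x\phi-\tfrac12\Delta_v\phi+W\phi&=0, & \phi(T)&=e^{-U}, \label{eq:phi}\\
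\partial_t\psi+v\cdot\nabla_x\psi-\tfrac12\Delta_v\psi+W\psi&=0, & \psi(0)&=m_0/\phi(0). \label{eq:psi}
\end{align}
Indeed, $\frac12(\phi\Delta_v\psi-\psi\Delta_v\phi)=\frac12\Delta_vm+\nabla_v\cdot(m\nabla_vu)$. For a general pair of costs, we understand these problems in the integral form
\begin{align}
\phi(t)&=P_{T-t}e^{-U}-\int_t^TP_{s-t}(W\phi)(s)\,ds, \label{int:phi}\\
\psi(t)&=P_t^*\Big(\frac{m_0}{\phi(0)}\Big)-\int_0^tP^*_{t-s}(W\psi)(s)\,ds. \label{int:psi}
\end{align}
We then define $u,m,\rho$ by (\ref{hopfcole}) and (\ref{eq:rho}), and write $u_0=u(0,\cdot)$. The cost accumulated along a free path is
\[
S^z=\int_0^TW(t,Z_t^z)\,dt+U(Z_T^z)\geq0 .
\]

{\bf Proposition 3.1.} {\it For any pair of costs, (\ref{int:phi})--(\ref{int:psi}) has a unique bounded continuous solution. It satisfies
\begin{equation}
e^{-T\|W\|_\infty-\|U\|_\infty}\leq\phi\leq1,\qquad
0\leq m(t)\leq\psi(t)\leq P_t^*(m_0e^{u_0}). \label{comparison}
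\end{equation}
If ${\cal F}_t$ denotes the Brownian filtration, then
\begin{equation}
\phi(t,Z^z_t)\,e^{-\int_0^tW(s,Z_s^z)ds}=\E[e^{-S^z}\,|\,{\cal F}_t],
\qquad e^{-u_0(z)}=\E\,e^{-S^z}. \label{martingale}
\end{equation}
For every bounded measurable $h$,
\begin{equation}
\int h\,m(t)\,dz=\int m_0(z)\,\E\big[h(Z_t^z)\,e^{u_0(z)-S^z}\big]\,dz. \label{gibbs}
\end{equation}
In particular, $m(t)$ is a probability density.}\\

{\bf Proof.} Iterating either integral equation produces a series of continuous functions whose $n$-th term is bounded by $C(T\|W\|_\infty)^n/n!$. Uniqueness follows from Gronwall's lemma. By the Markov property and the duality between $P_t$ and $P_t^*$, these are the series obtained by expanding the exponential of the time integral in the Feynman--Kac formulas
\begin{align*}
\phi(t,z)&=\E\exp\Big(-\int_t^TW(s,Z^z_{s-t})\,ds-U(Z^z_{T-t})\Big),\\
\int h\,\psi(t)\,dz&=\int\psi(0,z)\,\E\Big[h(Z_t^z)\,e^{-\int_0^tW(s,Z^z_s)ds}\Big]dz.
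\end{align*}
The first formula gives (\ref{martingale}) and the bounds on $\phi$, so that $\psi(0)=m_0e^{u_0}$ is well defined. The second gives the bounds on $\psi$. Applied to $h\phi(t)$ and combined with (\ref{martingale}), it yields (\ref{gibbs}).\\

By (\ref{martingale}), the weight $e^{u_0(z)-S^z}$ defines a probability on paths. It is the law of an optimal agent starting at $z$. The next lemma estimates what this agent pays and compares it with two kinds of competitors. Part (ii) is the elementary half of the variational formula of Bou\'e and Dupuis \cite{bd}.\\

{\bf Lemma 3.2.} {\it Let $(W,U)$ be a pair of costs.
\begin{itemize}
\item[(i)] For every $z$ and every event ${\cal A}$,
\begin{align*}
\E\big[\one_{\cal A}\,e^{u_0(z)-S^z}\big]&\leq\min\big(1,\;e^{u_0(z)}\Prob({\cal A})\big),\\
\E\big[\one_{\cal A}\,S^ze^{u_0(z)-S^z}\big]&\leq\min\big(u_0(z),\;e^{u_0(z)}\Prob({\cal A})\big).
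\end{align*}
Consequently,
\begin{equation}
\int_{Q_T}Wm+\int U\,m(T)\leq\int u_0\,m_0\leq\sup u_0. \label{energy}
\end{equation}
\item[(ii)] Let $\eta\in H^2(0,T;\R^N)$ with $\eta(0)=\eta'(0)=0$, and set $Z_t^{z,\eta}=Z_t^z+(\eta(t),\eta'(t))$. Then
\begin{equation}
u_0(z)\leq\frac12\int_0^T|\eta''|^2dt+\E\Big[\int_0^TW(t,Z_t^{z,\eta})\,dt+U(Z_T^{z,\eta})\Big].
\label{deviation}
\end{equation}
\item[(iii)] If $\tilde u,\tilde m$ correspond to another pair of costs $(\tilde W,\tilde U)$, then
\begin{equation}
\int(\tilde u_0-u_0)\,m_0\leq\int_{Q_T}(\tilde W-W)\,m+\int(\tilde U-U)\,m(T).
\label{concavity}
\end{equation}
Equality implies $\tilde m=m$.
\end{itemize}}

{\bf Proof.} We omit the index $z$.

(i) Jensen's inequality for the probability $e^{u_0-S}\,\Prob$ gives
\[
\exp\big(\E[Se^{u_0-S}]\big)\leq\E[e^Se^{u_0-S}]=e^{u_0}.
\]
The bounds involving $\Prob({\cal A})$ hold because $e^{-S}\leq1$ and $Se^{-S}\leq1$. By (\ref{gibbs}), the left hand side of (\ref{energy}) equals $\int m_0\,\E[Se^{u_0-S}]\,dz$.

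(ii) Replacing $B$ by $B+\eta'$ changes $Z$ into $Z^\eta$, and $S$ into the bracket $S^\eta$ in (\ref{deviation}). By the Cameron--Martin formula,
\[
e^{-u_0}=\E\exp\Big(-S^\eta-\int_0^T\eta''\cdot dB-\frac12\int_0^T|\eta''|^2dt\Big).
\]
We apply Jensen's inequality. The stochastic integral has mean zero.

(iii) Again by Jensen's inequality,
\[
e^{u_0-\tilde u_0}=\E\big[e^{-(\tilde S-S)}e^{u_0-S}\big]
\geq\exp\big(-\E[(\tilde S-S)e^{u_0-S}]\big).
\]
Taking logarithms, integrating against $m_0$ and using (\ref{gibbs}), we get (\ref{concavity}). In case of equality, $\tilde S-S$ is almost surely constant for $m_0$-almost every $z$. The two probability weights then coincide, and (\ref{gibbs}) gives $\tilde m=m$.

\section{Bounds on the initial value function}
\label{sec:bounds}

We assume (H1) and (H2). For $L\geq1$, let $f_L$ and $g_L$ be obtained from $f$ and $g$ by replacing $r$ with $\min(r,L)$. A pair of costs is a {\it truncated equilibrium} if the density $\rho$ that it generates satisfies
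\begin{equation}
\begin{aligned}
W&=f_0+F, & F(t,x)&=f_L(t,x,\rho(t,x)),\\
U&=g_0+G, & G(x)&=g_L(x,\rho(T,x)).
\end{aligned} \label{truncated}
\end{equation}
We bound $u_0$ for all truncated equilibria. In this section, $C$ denotes constants depending only on $N$, $T$ and the data, and never on $L$.

Inequality (\ref{energy}) is far from sufficient. It controls $F$ in $L^{1+1/\alpha}$, and H\"older's inequality against the density in (K2) turns this into a bound on $u_0$ only if $\alpha<2/(3N)$. We need a version of (\ref{energy}) localized in a thin moving tube. The volume of the set of agents who can reach the tube then enters the estimate.\\

{\bf Lemma 4.1.} {\it Let $(W,U)$ be a pair of costs such that $u_0(x,v)\leq\lambda\jv$ everywhere, with $\lambda\geq1$. Let $0<\tau\leq T$ and $R\geq\lambda^{1/2}\tau^{3/2}$. Then, for all $(x,v)$,
\begin{gather}
\int_{|y-x|\leq R}\rho(t,y)\,dy\leq CR^N,\qquad 0\leq t\leq\tau, \label{tube:mass}\\
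\int_0^\tau\!\!\int_{|y-x-tv|\leq R}\int_{\R^N}(Wm)(t,y,w)\,dw\,dy\,dt
\leq C\lambda R^{N-1}\big(R+\tau\jv\big). \label{tube:cost}
\end{gather}
If $\tau=T$, we also have
\begin{equation}
\int_{|y-x|\leq R}\int_{\R^N}U(y,w)\,m(T,y,w)\,dw\,dy\leq C\lambda R^N. \label{tube:final}
\end{equation}
The constants depend only on $N$, $M_0$ and $b$.}\\

{\bf Proof.} Consider an agent starting at $z'=(x',v')$ and set $\lambda'=\lambda\langle v'\rangle\geq1$. We classify its paths by their distance to the free flight:
\[
{\cal A}_j=\Big\{d_j\leq\sup_{t\leq\tau}|\xi_t|<d_{j+1}\Big\},\qquad
d_j=2j\sqrt{N\lambda'}\,\tau^{3/2},\qquad j\geq0.
\]
For $j\geq1$, (K3) gives $e^{u_0(z')}\Prob({\cal A}_j)\leq2Ne^{\lambda'-2j^2\lambda'}\leq2Ne^{-j^2}$. We use Lemma 3.2 (i), with the first entry of each minimum for $j=0$ and the second for $j\geq1$. For all $j\geq0$ we obtain
\begin{equation}
\E\big[\one_{{\cal A}_j}e^{u_0(z')-S^{z'}}\big]\leq2Ne^{-j^2},\qquad
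\E\big[\one_{{\cal A}_j}S^{z'}e^{u_0(z')-S^{z'}}\big]\leq2N\lambda'e^{-j^2}.
\label{layers}
\end{equation}
The lower bound on $R$ implies
\[
R+d_{j+1}\leq R_j:=(1+2\sqrt N)(j+1)\langle v'\rangle R.
\]

Suppose that ${\cal A}_j$ occurs and that $|X_t^{z'}-x-tv|\leq R$ for some $t\leq\tau$. Then $x'$ belongs to the set $\Sigma_j(v')$ of points at distance at most $R_j$ from the segment $\{x+t(v-v'):0\leq t\leq\tau\}$. Since $|v-v'|\leq2\jv\langle v'\rangle$,
\[
|\Sigma_j(v')|\leq CR_j^{N-1}\big(R_j+\tau|v-v'|\big)
\leq C(j+1)^N\langle v'\rangle^NR^{N-1}\big(R+\tau\jv\big).
\]
The integral of $W$ over the part of a path lying in the tube is at most $S^{z'}$. By (\ref{gibbs}), (\ref{layers}) and (H1), the left hand side of (\ref{tube:cost}) is therefore bounded by
\[
\sum_{j\geq0}\int_{\R^N}M_0e^{-b|v'|}\,|\Sigma_j(v')|\;2N\lambda\langle v'\rangle e^{-j^2}\,dv'.
\]
This proves (\ref{tube:cost}).

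For a fixed $t\leq\tau$, the conditions ${\cal A}_j$ and $|X_t^{z'}-x|\leq R$ confine $x'$ to the ball of radius $R_j$ about $x-tv'$. The same computation, with this ball in place of $\Sigma_j(v')$, gives (\ref{tube:mass}) from the first bound in (\ref{layers}) and (\ref{tube:final}) from the second.\\

These estimates explain the exponent in (H3a). Take $F=\rho^\alpha$, $\alpha\geq1$, and disregard the factors $\lambda$ and $\jv$. On a tube of length $\tau$ and radius $\tau^{3/2}$, the mean of $\rho$ is $O(1)$ and the mean of $\rho^{\alpha+1}$ is $O(\tau^{-3/2})$. The mean of $\rho^\alpha$ is then $O(\tau^{-3(\alpha-1)/(2\alpha)})$, and this bound is integrable at $\tau=0$ exactly when $\alpha<3$. The following proof keeps track of $\lambda$ and $\jv$.\\

{\bf Proposition 4.2.} {\it Under (H3a), every truncated equilibrium satisfies
\[
u_0(x,v)\leq C\jv^{2/3}.
\]}

{\bf Proof.} We may assume $1\leq\alpha<3$. Set $\delta=(3-\alpha)/12$ and
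\[
\lambda=\max\Big(1,\ \sup_{x,v}\,\jv^{-2/3}u_0(x,v)\Big),
\]
which is finite by (\ref{comparison}). Fix $z=(x,v)$ and write
\[
\Lambda=\lambda\jv^{2/3},\qquad R(\tau)=\Lambda^{1/2}\tau^{3/2}.
\]
Let $\kappa\geq1$ be a parameter. The constants $C$ below do not depend on $z$, $\lambda$ or $\kappa$.

We first estimate the mean of $F$ on tubes. Separating the sets $\rho\leq K$ and $\rho>K$, as is usual for local couplings \cite{porretta}, we have for any $K\geq1$
\[
F\leq CK^{\alpha-1}(1+\rho)+\frac{F\rho}{K},\qquad F\rho\leq\int_{\R^N}Wm\,dv.
\]
Let $0<\tau\leq T$ and $R\geq R(\tau)$. Lemma 4.1 applies, and
\[
\lambda\Big(1+\frac{\tau\jv}{R}\Big)\leq\lambda+\lambda^{1/2}\jv^{2/3}\tau^{-1/2}\leq C\Lambda\tau^{-1/2}.
\]
Hence (\ref{tube:mass}) and (\ref{tube:cost}) give
\[
R^{-N}\int_0^\tau\!\!\int_{|y-x-tv|\leq R}F\,dy\,dt
\leq C\Big(\tau K^{\alpha-1}+\frac{\Lambda}{K\tau^{1/2}}\Big).
\]
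We choose $K=\kappa\,(T/\tau)^{1/2+2\delta}$. Since
\[
1-(\alpha-1)\big(\tfrac12+2\delta\big)=6\delta-2\delta(\alpha-1)\geq2\delta,
\]
we find
\begin{equation}
R^{-N}\int_0^\tau\!\!\int_{|y-x-tv|\leq R}F\,dy\,dt
\leq C\tau^{2\delta}\Big(\kappa^2+\frac\Lambda\kappa\Big),\qquad R\geq R(\tau).
\label{tube:F}
\end{equation}

The noise alone spreads the agent over a distance $\tau^{3/2}$, which may be much smaller than $R(\tau)$. We add a random deviation. Let $\zeta$ be a standard Gaussian vector in $\R^N$, independent of $B$, and set
\[
\eta(t)=\ell(t)\,\zeta,\qquad \ell(t)=\varepsilon\Lambda^{1/2}\,t^{3/2}\,(t/T)^{\delta/N}.
\]
The last factor makes $\ell''$ square integrable, with $\int_0^T|\ell''|^2dt=c(N,\delta)\,\varepsilon^2\Lambda$. We fix $\varepsilon=\varepsilon(N,\delta)\in(0,\frac12]$ so that
\begin{equation}
\frac12\,\E\int_0^T|\eta''|^2dt\leq\frac\Lambda4. \label{control}
\end{equation}
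The position $Y_t=X_t^z+\eta(t)$ is Gaussian, with mean $x+tv$ and covariance $(t^3/3+\ell(t)^2)I$. For $t\in[\tau/2,\tau]$, its standard deviation lies between $C^{-1}\tau^{\delta/N}R(\tau)$ and $R(\tau)$. Its density at $y$ is thus at most
\begin{equation}
C\tau^{-\delta}R(\tau)^{-N}\sum_{i\geq1}e^{-(i-1)^2/2}\,\one_{\{|y-x-tv|\leq iR(\tau)\}}.
\label{density}
\end{equation}
Applying (\ref{tube:F}) with $R=iR(\tau)$ and summing in $i$, we get
\[
\E\int_{\tau/2}^\tau F(t,Y_t)\,dt\leq C\tau^\delta\Big(\kappa^2+\frac\Lambda\kappa\Big).
\]
The sum over $\tau=2^{-n}T$, $n\geq0$, converges and yields
\begin{equation}
\E\int_0^TF(t,Y_t)\,dt\leq C\Big(\kappa^2+\frac\Lambda\kappa\Big). \label{running}
\end{equation}

For the terminal cost, let $g^*(\kappa)$ be the supremum of $g$ over $r\leq\kappa$ and all $x$. Then
\begin{equation}
G\leq g^*(\kappa)+\frac{G\rho(T)}{\kappa},\qquad G\rho(T)\leq\int_{\R^N}U\,m(T)\,dv.
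\label{splitG}
\end{equation}
From (\ref{density}) with $t=\tau=T$ and (\ref{tube:final}) we obtain $\E\,G(Y_T)\leq g^*(\kappa)+C\Lambda/\kappa$.

We now apply (\ref{deviation}) to each realization of $\eta$ and average over $\zeta$. As $f_0$ and $g_0$ are bounded, (\ref{control}) and (\ref{running}) give
\[
u_0(z)\leq\frac\Lambda4+C_1\Big(\kappa^2+\frac\Lambda\kappa\Big)+g^*(\kappa),
\]
with $C_1\geq1$ depending only on $N$, $T$ and the data. The choice $\kappa=4C_1$ leads to $u_0(z)\leq\frac12\lambda\jv^{2/3}+C$ for every $z$. Therefore $\lambda\leq\max(1,\lambda/2+C)$, and $\lambda$ is bounded.\\

In low dimensions, monotonicity allows arbitrary powers. We compare the costs with their spatial translates. Estimates of this kind go back to \cite{ll}; see \cite{gm,mimikos} for kinetic games coupled through $m$.\\

{\bf Proposition 4.3.} {\it Under (H3b), every truncated equilibrium satisfies $u_0\leq C$.}\\

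{\bf Proof.} Set $\lambda=\max(1,\sup u_0)$. For $h\in\R^N$, write
\[
D_h\varphi=\varphi(x+h)-\varphi(x),\qquad D_h^2\varphi=\varphi(x+h)+\varphi(x-h)-2\varphi(x).
\]
Translating $W$ and $U$ in $x$ translates $u_0$ by the same amount. Adding the inequalities (\ref{concavity}) for the translations by $h$ and $-h$, we get
\[
\int u_0\,D_h^2m_0\leq\int_{Q_T}(D_h^2W)\,m+\int(D_h^2U)\,m(T).
\]
The left hand side is at least $-C\lambda|h|^2$. On the right, $f_0$ and $g_0$ contribute at most $C|h|^2$. Since $F$ is bounded and $\rho(t)$ is integrable, $\int\rho\,D_h^2F\,dx=-\int D_hF\,D_h\rho\,dx$. The corresponding term for $G$ is nonpositive, because $g_L$ is nondecreasing. Hence
\begin{equation}
\int_0^T\!\!\int_{\R^N}D_hF\,D_h\rho\;dx\,dt\leq C\lambda|h|^2. \label{translation}
\end{equation}

Let $\Psi(r)=(r^{(\alpha+1)/2}-1)_+$ and $w=\Psi(\min(\rho,L))$. By (H3b), $|\Psi'|^2\leq Cf'$ almost everywhere. The Cauchy--Schwarz inequality then gives
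\[
|\Psi(r_1)-\Psi(r_2)|^2\leq C\,(f(r_1)-f(r_2))(r_1-r_2),\qquad r_1,r_2\geq0.
\]
It follows that $|D_hw|^2\leq CD_hF\,D_h\rho$ and, taking $r_2=0$, that $w^2\leq CF\rho$. From (\ref{translation}) and (\ref{energy}) we deduce
\[
\int_0^T\|w(t)\|_{H^1(\R^N)}^2\,dt\leq C\lambda.
\]

Next, $F\leq C(1+w^\theta)$ with $\theta=2\alpha/(\alpha+1)<2$. Take $q=6N\alpha$. As $N\leq2$, $H^1(\R^N)$ embeds in $L^q(\R^N)$, and (K2) gives
\[
\E\,w(t,X_t^z)^\theta\leq\big(\E\,w(t,X_t^z)^q\big)^{\theta/q}
\leq Ct^{-\frac{3N\theta}{2q}}\|w(t)\|_{H^1}^\theta
=Ct^{-\frac1{2(\alpha+1)}}\|w(t)\|_{H^1}^\theta.
\]
H\"older's inequality in time, with exponents $\alpha+1$ and $2/\theta$, yields
\[
\E\int_0^TF(t,X^z_t)\,dt\leq C\lambda^{\alpha/(\alpha+1)}.
\]
Finally, (\ref{splitG}), (K2) and (\ref{energy}) give $\E\,G(X_T^z)\leq g^*(\kappa)+C\lambda/\kappa$. We fix $\kappa$ large and use (\ref{deviation}) with $\eta=0$. This gives $\lambda\leq C\lambda^{\alpha/(\alpha+1)}+\lambda/2$, so $\lambda$ is bounded.

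\section{Fixed point scheme}
\label{sec:scheme}

We construct truncated equilibria as fixed points. Some care is needed with the terminal condition, which is not regularizing as it stands. We solve it for $\rho(T)$ in terms of $\psi(T)$.

Fix $L\geq1$. By (H2), the function $r\mapsto re^{g_L(x,r)}$ vanishes at $r=0$ and has difference quotients at least $1$. It has an inverse $\Theta_L(x,\cdot)$ on $[0,\infty)$, which is $1$-Lipschitz. Moreover $|\Theta_L(x,q)-\Theta_L(\bar x,q)|\leq C_L\,q\,|x-\bar x|$. Given a pair of costs $(W,U)$, let $(\phi,\psi)$ be the solution provided by Proposition 3.1, and set
\begin{equation}
q(x)=\int_{\R^N}e^{-g_0(x,v)}\psi(T,x,v)\,dv,\qquad
\hat U=g_0+g_L\big(x,\Theta_L(x,q(x))\big). \label{scheme:U}
\end{equation}
Let $\hat\phi$ solve (\ref{int:phi}) with the costs $(W,\hat U)$, and set
\begin{equation}
\hat\rho=\int_{\R^N}\hat\phi\,\psi\,dv,\qquad \hat W=f_0+f_L(t,x,\hat\rho). \label{scheme:W}
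\end{equation}
This defines a map ${\cal T}(W,U)=(\hat W,\hat U)$.\\

{\bf Theorem 5.1.} {\it Let $T>0$ be arbitrary. Assume (H1), (H2) and either (H3a) or (H3b). Then (\ref{eq:u})--(\ref{eq:rho}) has a classical solution $(u,m)$ in $Q_T$, of class $C^1$ in $t$ and $C^\infty$ in $(x,v)$. Each $m(t)$ is a probability density, and
\begin{equation}
\sup_{Q_T}\Big(|\nabla_z^ku|+\jv^{N+1}|\nabla_z^km|\Big)<\infty\qquad\mbox{for all }k\geq0.
\label{class}
\end{equation}
If $f$ is nondecreasing in $r$, there is only one solution with these properties.}\\

The proof has five steps. The first two produce a truncated equilibrium for each $L$. The third removes the truncation by means of Section 4. The fourth improves the regularity half a derivative at a time, and the last one proves uniqueness. Throughout, $\beta=N+1$.\\

\noindent{\bf Proof.}

\noindent{\it Step 1: Compactness of the scheme}

Let $\bar M$ be an upper bound for $f_0+f_L$ and $g_0+g_L$. Let ${\cal K}$ be the set of pairs of costs with values in $[0,\bar M]$. It is closed and convex in the Fr\'echet space $C(Q_T)\times C(\R^{2N})$, with the topology of locally uniform convergence. The bounds in this step may depend on $L$, but they are uniform for $(W,U)\in{\cal K}$ and $t\in[0,T]$.

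By (\ref{comparison}), $\phi$ is bounded above and below by positive constants. The singularity $t^{-3/4}$ in (\ref{smoothing}) is integrable, so (\ref{int:phi}) bounds $\phi(0)$ in $C_0^{1/2}$. Thus $\psi(0)=m_0/\phi(0)$ is bounded in $C^{1/2}_\beta$. The comparison (\ref{comparison}) bounds $\psi(t)$ in $C^0_\beta$, and then (\ref{int:psi}) bounds it in $C_\beta^{1/2}$. It follows that $q$ and $\hat U$ are bounded in $C_0^{1/2}$. By (\ref{int:phi}), so is $\hat\phi(t)$.

For the dependence on time, the semigroup property gives
\begin{equation}
\psi(t+h)=P_h^*\psi(t)-\int_0^hP^*_{h-s}(W\psi)(t+s)\,ds, \label{restart}
\end{equation}
and a similar backward identity for $\hat\phi$. By (\ref{timecont}), the functions $\psi$ and $\hat\phi$ are equicontinuous on compact subsets of $Q_T$. Since $\hat\phi\psi\leq C\jv^{-\beta}$, the same is true of $\hat\rho$ and $\hat W$. By the Arzel\`a--Ascoli theorem, ${\cal T}$ maps ${\cal K}$ into a compact subset of ${\cal K}$.\\

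\noindent{\it Step 2: Existence of truncated equilibria}

Let $(W_n,U_n)\to(W,U)$ in ${\cal K}$. By the Feynman--Kac formula and dominated convergence, $\phi_n\to\phi$ pointwise. Any locally uniform limit of a subsequence of $\psi_n$ solves (\ref{int:psi}), and hence equals $\psi$. Thus $\psi_n\to\psi$. Dominated convergence now gives, in this order, the pointwise convergence of $q_n$, $\hat U_n$, $\hat\phi_n$, $\hat\rho_n$ and $\hat W_n$. By Step 1 the convergence is locally uniform, so ${\cal T}$ is continuous.

The Schauder--Tychonoff theorem provides a fixed point. At a fixed point $\hat\phi=\phi$ and $\hat\rho=\rho$. Moreover, by the definition of $\Theta_L$,
\begin{equation}
\rho(T)=\int_{\R^N}e^{-\hat U}\psi(T)\,dv=e^{-g_L(x,\Theta_L(x,q))}\,q=\Theta_L(x,q).
\label{terminal}
\end{equation}
Therefore (\ref{truncated}) holds.\\

\noindent{\it Step 3: Removal of the truncation}

Proposition 4.2 or Proposition 4.3 gives $u_0\leq C\jv^{2/3}$, with $C$ independent of $L$. By (H1),
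\[
m_0e^{u_0}\leq M_0\,e^{C\jv^{2/3}-b|v|}\leq C\jv^{-\beta}.
\]
From (\ref{comparison}) and (\ref{smoothing}) we obtain $m\leq C\jv^{-\beta}$ in $Q_T$. Hence $\rho\leq\bar\rho$, with $\bar\rho$ independent of $L$. We fix $L=\bar\rho+1$. Then $f_L$ and $g_L$ can be replaced by $f$ and $g$ in (\ref{truncated}).

Likewise, $\Theta_L$ can be replaced in (\ref{terminal}) by the inverse $\Theta(x,\cdot)$ of $r\mapsto re^{g(x,r)}$. The derivative of this function is at least $1$. By the implicit function theorem, $\Theta$ is smooth, and its derivatives are bounded for bounded $q$.\\

\noindent{\it Step 4: Regularity}

We claim that, for $s=0,\frac12,1,\dots$,
\begin{equation}
\sup_{0\leq t\leq T}\big(\|\phi(t)\|_{s,0}+\|\psi(t)\|_{s,\beta}\big)<\infty. \label{induction}
\end{equation}
This is known for $s=0$. Assume it for some $s$. Then $\rho(t)$ and $W(t)$ are bounded in $C^s_0$. Using (\ref{smoothing}) we find successively:
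\begin{itemize}
\item $\phi(0)\in C_0^{s+1/2}$, by (\ref{int:phi}) and since $e^{-U}=\phi(T)\in C_0^s$. Hence $\psi(0)\in C_\beta^{s+1/2}$.
\item $\psi(t)$ is bounded in $C_\beta^{s+1/2}$, by (\ref{int:psi}).
\item $q$, $\rho(T)=\Theta(x,q)$ and $e^{-U}$ belong to $C_0^{s+1/2}$.
\item $\phi(t)$ is bounded in $C_0^{s+1/2}$, by (\ref{int:phi}).
\end{itemize}
This proves the claim.

The functions $\phi$ and $\psi$ are continuous, so (\ref{induction}) and interpolation show that all their derivatives in $z$ are continuous in $Q_T$. The quotient $(P_h^*\varphi-\varphi)/h$ tends to $-v\cdot\nabla_x\varphi+\frac12\Delta_v\varphi$ as $h\to0$, locally uniformly in $z$ and uniformly for $\varphi$ in bounded subsets of $C^4_0$. By (\ref{restart}), $\psi$ has a continuous right derivative in time. It is therefore $C^1$ in $t$, and it solves (\ref{eq:psi}). In the same way, $\phi$ solves (\ref{eq:phi}). Since $\phi$ is bounded below by a positive constant, (\ref{hopfcole}) defines a classical solution satisfying (\ref{class}).\\

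\noindent{\it Step 5: Uniqueness}

We use the monotonicity argument of \cite{ll}, in the form given by Lemma 3.2 (iii). Let $(u,m)$ and $(\tilde u,\tilde m)$ be two solutions with the stated properties. Their right hand sides and terminal values define pairs of costs $(W,U)$ and $(\tilde W,\tilde U)$. The functions $e^{-u}$ and $me^u$ are classical solutions of (\ref{eq:phi})--(\ref{eq:psi}), bounded together with their derivatives in $z$. By It\^o's formula they solve (\ref{int:phi})--(\ref{int:psi}). The same holds for the second solution, so Section 3 applies to both.

We add (\ref{concavity}) to the inequality obtained by exchanging the two solutions:
\[
0\leq-\int_0^T\!\!\int_{\R^N}\big(f(\tilde\rho)-f(\rho)\big)(\tilde\rho-\rho)\,dx\,dt
-\int_{\R^N}\big(g(\tilde\rho)-g(\rho)\big)(\tilde\rho-\rho)\Big|_{t=T}dx.
\]
The right hand side is nonpositive. Hence equality holds in (\ref{concavity}), and $\tilde m=m$. The two pairs of costs then coincide, and $\tilde u=u$ by Proposition 3.1.

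\section{Couplings without growth restrictions}
\label{sec:phase}

We now turn to costs depending on the phase space density, as in \cite{agm,camilli,mimikos}. We keep equation (\ref{eq:m}) with $m(0)=m_0$, and replace the problem for $u$ by
\begin{equation}
\begin{gathered}
-\partial_t u-v\cdot\nabla_x u-\tfrac12\Delta_v u+\tfrac12|\nabla_v u|^2=f(t,z,m(t,z)),\\
u(T,z)=g(z,m(T,z)).
\end{gathered} \label{eq:u2}
\end{equation}
The functions $f$ and $g$ satisfy (H2). A truncated equilibrium is now a pair of costs with $W=f_L(t,z,m)$ and $U=g_L(z,m(T))$. Let $f^*(K)$ and $g^*(K)$ be the suprema of $f$ and $g$ over $r\leq K$ and all the other variables. The next bound uses only the finiteness of these numbers.\\

{\bf Proposition 6.1.} {\it Let $m_0$ be a bounded continuous probability density. Set
\[
\tau=\min\Big(T,\ \frac1{1+2f^*(e^2\|m_0\|_\infty)}\Big),\qquad K=4\tau^{-2N},\qquad
C_*=Tf^*(K)+g^*(K).
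\]
Every truncated equilibrium satisfies
\begin{equation}
u_0\leq4C_*+4,\qquad m\leq e^{4C_*+4}\,\|m_0\|_\infty. \label{phasebound}
\end{equation}}

{\bf Proof.} Let $\lambda=\sup u_0<\infty$. By (\ref{comparison}), $u\geq0$ and $\psi\leq e^\lambda\|m_0\|_\infty$. Thus
\begin{equation}
m\leq e^{\lambda-u}\,\|m_0\|_\infty\qquad\mbox{in }Q_T, \label{pointwise}
\end{equation}
and the second bound in (\ref{phasebound}) follows from the first. Suppose that $\lambda>4C_*+4$, and fix $z$.

We have $W\leq f^*(K)+Wm/K$ and $U\leq g^*(K)+Um(T)/K$. For $t\geq\tau$, the density of $Z_t^z$ is at most $\tau^{-2N}$, by (K1). Jensen's inequality in (\ref{martingale}) and the bound (\ref{energy}) give
\[
\E\,u(\tau,Z_\tau^z)\leq\E\Big[\int_\tau^TW(t,Z_t^z)\,dt+U(Z_T^z)\Big]
\leq C_*+\frac{\tau^{-2N}}{K}\,\lambda=C_*+\frac\lambda4\leq\frac{\lambda-2}2.
\]
By Markov's inequality, $u(\tau,Z^z_\tau)\leq\lambda-2$ with probability at least $1/2$.

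Consider the stopping time
\[
\sigma=\min\big(\tau,\ \inf\{t\geq0:\ u(t,Z_t^z)\leq\lambda-2\}\big).
\]
By continuity, $\phi(\sigma,Z_\sigma^z)\geq e^{2-\lambda}$ with probability at least $1/2$. For $t<\sigma$, inequality (\ref{pointwise}) gives $m(t,Z_t^z)\leq e^2\|m_0\|_\infty$. The choice of $\tau$ then ensures $\int_0^\sigma W(t,Z_t^z)\,dt\leq1/2$. We apply the optional stopping theorem to the bounded continuous martingale (\ref{martingale}):
\[
e^{-u_0(z)}=\E\Big[\phi(\sigma,Z_\sigma^z)\,e^{-\int_0^\sigma W(t,Z_t^z)dt}\Big]
\geq\tfrac12\,e^{-1/2}\,e^{2-\lambda}\geq2e^{-\lambda}.
\]
Hence $u_0(z)\leq\lambda-\log2$ for every $z$, which contradicts the definition of $\lambda$.\\

This bound gives the kinetic counterpart of the regularity theorem in \cite{cllp}.\\

{\bf Theorem 6.2.} {\it Let $N\geq1$ and $T>0$ be arbitrary. Let $m_0$ be a smooth probability density, bounded together with each of its derivatives. Let $f(t,z,r)$ and $g(z,r)$ satisfy (H2), with no condition on their growth as $r\to\infty$. Then (\ref{eq:u2}), (\ref{eq:m}) has a classical solution with $m(0)=m_0$, of class $C^1$ in $t$ and $C^\infty$ in $z$. Each $m(t)$ is a probability density, the bounds (\ref{phasebound}) hold, and
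\[
\sup_{Q_T}\big(|\nabla_z^ku|+|\nabla_z^km|\big)<\infty\qquad\mbox{for all }k\geq0.
\]
If $f$ is nondecreasing in $r$, there is only one solution with these properties.}\\

{\bf Proof.} We follow the five steps of Theorem 5.1. Let $\Theta_L(z,\cdot)$ be the inverse of $r\mapsto re^{g_L(z,r)}$, and replace (\ref{scheme:U})--(\ref{scheme:W}) by
\[
\hat U=g_L\big(z,\Theta_L(z,\psi(T,z))\big),\qquad \hat W=f_L(t,z,\hat\phi\,\psi).
\]
There are no velocity integrals, so we take $\beta=0$ and $q=\psi(T)$. Steps 1 and 2 give a fixed point. It satisfies $m(T)=e^{-\hat U}\psi(T)=\Theta_L(z,\psi(T))$, and is therefore a truncated equilibrium.

In Step 3 we use Proposition 6.1 and choose $L=1+e^{4C_*+4}\|m_0\|_\infty$, so that the truncation is inactive. Step 4 applies with $m=\phi\psi$ in place of $\rho$. In Step 5, the sum of the two inequalities (\ref{concavity}) becomes
\[
0\leq-\int_{Q_T}\big(f(\tilde m)-f(m)\big)(\tilde m-m)
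-\int_{\R^{2N}}\big(g(\tilde m)-g(m)\big)(\tilde m-m)\Big|_{t=T}.
\]
For nondecreasing $f$ this forces equality in (\ref{concavity}). Hence $\tilde m=m$ and $\tilde u=u$.

\end{document}
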